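\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathbf 1}
\newcommand{\bP}{\bar\Phi}
\newcommand{\Eff}{\mathrm{Eff}}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The minimax price for validity of merging p-values\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Simes, harmonic averaging and Cauchy methods for merging $K$ p-values all need a correction of order $\log K$ to become valid under arbitrary dependence. We ask whether every method must pay this price. The price is measured by the increase in significance level that a valid method needs in order to match the power of the uncorrected Simes test. For z-tests with unrestricted correlation, the smallest possible price is asymptotically $\log K$. If the eigenvalues of the correlation matrix are at least $\delta\in(0,1)$, it drops to
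\[
\sqrt{\frac{1-\delta}{\pi\delta}\,\log K}.
\]
One explicit method, based on averaging maximized likelihood ratios, attains this price for every $\delta$. It is valid for all $K$ and all dependence structures, and it retains all but a vanishing fraction of the Simes rejections, uniformly over signals and correlations. The constant is optimal among symmetric merging methods, and asymmetry or randomization cannot improve it by more than a factor $e$.
\end{abstract}

\section{Introduction}

When many p-values are available for one hypothesis, their joint distribution is seldom known. A merging method that is valid for arbitrary dependence (VAD) removes the need to know it, and the question is how much power this costs.

The method of \citet{S86} is a natural point of reference. It uses the function
\[
S_K(p_1,\dots,p_K)=\min_{1\le k\le K}\frac{Kp_{(k)}}{k},
\]
and it is valid under independence and under several forms of positive dependence \citep{Sa98,BY01}. It is also at least as powerful as every symmetric VAD method \citep[Theorem 3.1]{VWW22}. \citet{H83} showed that $S_K$ must be multiplied by $\ell_K=\sum_{k=1}^K1/k$ to become VAD. \citet{CLTW23} called such a factor the \emph{price for validity}. Building on \citet{VW20}, they found that the harmonic mean of \citet{W19} and the Cauchy combination of \citet{LX20} also pay about $\log K$.

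Later work has followed two directions. \citet{VWW22} described the admissible homogeneous VAD methods and constructed strict improvements of the Hommel and harmonic methods. Others studied uncorrected methods under dependence assumptions; see \citet{GMWW25} for heavy-tailed combinations, and \citet{Wei26} and \citet{Z26} for the Simes test with Gaussian statistics. These results leave open how small the price can be if the method itself may be chosen freely.

This paper answers that question for z-tests. Validity is always required under arbitrary dependence, and a model is used only to evaluate power. The answer depends on whether each statistic carries some noise of its own. Without such noise, $\log K$ cannot be improved. With any fixed amount of it, the price is of order $\sqrt{\log K}$, and we determine the constant. The Hommel and harmonic methods do not reach this rate.

Section \ref{s2} defines efficiency and the minimax price. Section \ref{s3} introduces the new method and gives its power guarantee. Section \ref{s4} contains the matching lower bounds, and Section \ref{s5} discusses what remains open. All proofs are in the supplementary material.

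We end this section with some notation. The standard normal density and survival function are $\phi$ and $\bP$. The order statistics of $p_1,\dots,p_K$ are $p_{(1)}\le\dots\le p_{(K)}$, and $M_{-1,K}$ is the harmonic mean. We write $x_+=\max(x,0)$, and $A\sim B$ if $A/B\to1$. Limits are taken as $K\to\infty$ unless stated otherwise, and significance levels may depend on $K$. Monotonicity is meant in the non-strict sense.

\section{Merging methods and efficiency}\label{s2}

A \emph{p-variable} is a random variable $P$ with $\p(P\le t)\le t$ for all $t\in(0,1)$. A \emph{VAD merging function} is an increasing Borel function $F$ on $[0,1]^K$ such that $F(P_1,\dots,P_K)$ is a p-variable whenever $P_1,\dots,P_K$ are. More generally, a \emph{VAD test at level $\alpha$} is a Borel function $\psi:[0,1]^K\to[0,1]$ with $\E[\psi(P_1,\dots,P_K)]\le\alpha$ for all standard uniform $P_1,\dots,P_K$. Such a test may be randomized, asymmetric or non-monotone. Each VAD merging function gives the test $\id_{\{F\le\alpha\}}$.

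To study power, we let the p-values come from statistics $X_1,\dots,X_K$. Fix $s=1$ for one-sided tests or $s=2$ for two-sided tests, and put
\[
P_i=s\bP(T_i),\qquad T_i=\begin{cases}X_i&\text{if }s=1,\\ |X_i|&\text{if }s=2.\end{cases}
\]
Thus $T_i=z(P_i)$, where $z(p)=\bP^{-1}(p/s)$. For $\delta\in[0,1)$, we consider two classes of distributions of $X=(X_1,\dots,X_K)$.
\begin{enumerate}[(i)]
\item $\mathcal N_\delta$ consists of the laws of $Y+\sqrt\delta\,N$, where $N$ is a standard normal vector and $Y$ is an arbitrary random vector independent of $N$.
\item $\mathcal G_\delta$ consists of the normal laws with nonnegative means, unit variances and nonnegative correlations, whose correlation matrix has all eigenvalues at least $\delta$.
\end{enumerate}
Clearly $\mathcal G_\delta\subset\mathcal N_\delta$. We prove upper bounds on the price for the larger class and lower bounds for the smaller one.

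The class $\mathcal N_\delta$ contains every normal law whose covariance matrix has all eigenvalues at least $\delta$. Examples are factor models with any number of factors and idiosyncratic variances at least $\delta$, such as the simulation model of \citet{CLTW23} with correlation at most $1-\delta$. The number and the strength of the signals are unrestricted.

A VAD test whose rejection region contains $\{S_K\le\epsilon\}$ needs level $\min(\ell_K\epsilon,1)$, because Hommel's bound is sharp. We therefore compare rejection probabilities instead of rejection regions.

\begin{definition}\label{d1}
The \emph{efficiency} of a test $\psi$ on a class $\mathcal Q$, relative to the Simes test at level $\epsilon$, is
\[
\Eff_\epsilon(\psi;\mathcal Q)=\inf_{Q\in\mathcal Q}\frac{\E_Q[\psi]}{Q(S_K\le\epsilon)},
\]
where laws with $Q(S_K\le\epsilon)=0$ are omitted. A sequence $R_K\to\infty$ is the \emph{minimax price for validity} on $\mathcal Q$ if the following holds whenever $\alpha\to0$ and $\log(1/\alpha)=o(\log K)$. With $\epsilon=\alpha/(\theta R_K)$, the supremum of $\Eff_\epsilon(\id_{\{F\le\alpha\}};\mathcal Q)$ over symmetric VAD merging functions $F$ has lower limit at least $1$ for each $\theta>1$, and upper limit less than $1$ for each $\theta\in(0,1)$.
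\end{definition}

The minimax price will turn out to be
\begin{equation}\label{eq:R}
R_K(\delta)=\begin{cases}\log K&\text{if }\delta=0,\\[3pt]
\sqrt{\dfrac{1-\delta}{\pi\delta}\log K}&\text{if }0<\delta<1.\end{cases}
\end{equation}

\section{The likelihood averaging method}\label{s3}

\subsection{The combining function}

Let $h(x)=\exp(x_+^2/2)$. Then $h(T_i)$ is the likelihood ratio of the $i$-th z-test, maximized over the alternative. Put $w=\min\{1/2,(\log K)^{-1/4}\}$ and, for $\alpha\in(0,1)$,
\[
b=z\Big(\frac{w\alpha}K\Big),\qquad A=\frac12+\frac{sb}{\sqrt{2\pi}}.
\]
The \emph{likelihood averaging method} rejects at level $\alpha$ on the set
\begin{equation}\label{eq:D}
D_\alpha=\bigg\{p\in[0,1]^K:\ p_{(1)}\le\frac{w\alpha}K\quad\text{or}\quad\frac1K\sum_{i=1}^Kh(z(p_i))\ge\frac{A}{(1-w)\alpha}\bigg\}.
\end{equation}
These sets increase with $\alpha$. The merged p-value is $L_K(p)=\inf\{\alpha:p\in D_\alpha\}$, with $\inf\varnothing=1$. The method gives a vanishing share of the level to the Bonferroni test and the rest to a generalized mean. It does not involve $\delta$.

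\begin{proposition}\label{p1}
For every $K\ge2$, $L_K$ is a symmetric VAD merging function.
\end{proposition}

Proposition \ref{p1} applies to all p-variables, whether or not they come from z-tests.

\begin{remark}
The ingredients of \eqref{eq:D} are known. The quantity $1/h$ is the minimum Bayes factor of \citet{ELS63}. Averages of maximized likelihood ratios motivated the harmonic mean p-value of \citet{W19}, and applying Markov's inequality to transformed p-values is the calibrator approach of \citet{VWW22}. Our contribution is the power guarantee and its optimality.
\end{remark}

\subsection{Comparison with the Simes method}

The first main result says that the likelihood averaging method rejects on almost all of the data on which the Simes test rejects.

\begin{theorem}\label{t1}
Fix $\delta\in(0,1)$ and $\theta>1$. Let $\alpha\in(0,1)$ satisfy $\log(1/\alpha)=o(\log K)$, and put $\epsilon=\alpha/(\theta R_K(\delta))$. Then
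\[
\inf_{Q\in\mathcal N_\delta}Q(L_K\le\alpha\mid S_K\le\epsilon)\to1.
\]
In particular, $\liminf\Eff_\epsilon(\id_{\{L_K\le\alpha\}};\mathcal N_\delta)\ge1$.
\end{theorem}

A fixed level such as $\alpha=0.05$ is allowed. Since the statement is conditional, it remains informative for alternatives against which the Simes test has very little power.

The square root has a simple explanation. The Simes test can reject at any of about $\log K$ scales of the rank, and Hommel's correction pays for each of them. On the scale of z-values, all these thresholds lie in an interval of length about $\sqrt{2\log K}$. Independent noise spreads any large group of statistics over a window of fixed width, so only of the order of $\sqrt{\log K}$ windows have to be paid for. The function $h$ treats the windows equally, since $h\phi$ is constant on $[0,\infty)$.

In terms of p-values,
\[
h(z(p))\sim\frac{s}{p\sqrt{4\pi\log(1/p)}}\qquad\text{as }p\downarrow0.
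\]
This is close to the transform $1/p$ of the harmonic mean, but the difference matters.

\begin{proposition}\label{p2}
In the setting of Theorem \ref{t1}, let $\psi$ be a test that vanishes outside $\{M_{-1,K}\le C\alpha/\log K\}$ for a constant $C$. Then $\Eff_\epsilon(\psi;\mathcal N_\delta)\to0$.
\end{proposition}

Proposition \ref{p2} covers the VAD harmonic averaging method, whose threshold is asymptotic to $\alpha/\log K$ \citep{VW20}. It also covers the Hommel method, because $M_{-1,K}\le S_K$ \citep[Theorem 3]{CLTW23}.

\section{Minimax prices for validity}\label{s4}

The second main result shows that the level in Theorem \ref{t1} cannot be lowered, even if only positively correlated normal alternatives are of interest.

\begin{theorem}\label{t2}
Fix $\delta\in[0,1)$ and $\theta\in(0,1)$. Let $\alpha\to0$ with $\log(1/\alpha)=o(\log K)$, and put $\epsilon=\alpha/(\theta R_K(\delta))$.
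\begin{enumerate}[(i)]
\item For every sequence of symmetric VAD merging functions $F$,
\[
\limsup\Eff_\epsilon(\id_{\{F\le\alpha\}};\mathcal G_\delta)\le\theta.
\]
\item If $\theta<1/e$, then for every sequence of VAD tests $\psi$ at level $\alpha$,
\[
\limsup\Eff_\epsilon(\psi;\mathcal G_\delta)\le e\theta\log(1/\theta)<1.
\]
\end{enumerate}
\end{theorem}

The methods in Theorem \ref{t2} may depend on $\delta$, $\alpha$ and $\epsilon$, and they need not be homogeneous. Combining the two theorems, and using $\ell_K\sim\log K$ when $\delta=0$, gives the minimax price.

\begin{corollary}
Let $\delta\in[0,1)$ and $\mathcal G_\delta\subset\mathcal Q\subset\mathcal N_\delta$. For both one-sided and two-sided tests, the minimax price for validity on $\mathcal Q$ is $R_K(\delta)$ in \eqref{eq:R}. It is attained by the Hommel method if $\delta=0$ and by the likelihood averaging method if $\delta>0$.
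\end{corollary}

\begin{remark}
The conclusion does not depend on taking the Simes test as the benchmark. In Definition \ref{d1}, replace $Q(S_K\le\epsilon)$ by the largest power against $Q$ of a symmetric VAD merging function at level $\epsilon$. This can only increase efficiency, so the efficiency statement in Theorem \ref{t1} still holds. The proof of Theorem \ref{t2} uses only one rank of the Simes test, which is a VAD test of \citet{R78}, so that theorem still holds too. Hence $R_K(\delta)$ is also the cost of not knowing which symmetric VAD method suits the alternative.
\end{remark}

\section{Concluding remarks}\label{s5}

The $\log K$ price found for the standard merging methods is necessary when statistics may be duplicated. When each statistic has some independent noise, the price is of order $\sqrt{\log K}$, and it can be attained without assuming anything about the dependence under the null hypothesis.

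The power results are asymptotic. For $K=10^6$ we have $R_K(1/2)\approx2.1$ and $\ell_K\approx14.4$, but the error terms in Theorem \ref{t1} decay slowly, and we make no claim about the gain at a given $K$. The lower bound is proved for $\alpha\to0$. For asymmetric or randomized tests, the best constant on $\mathcal G_\delta$ is determined only up to a factor $e$. Finally, our results do not settle whether the uncorrected Simes test is valid for all two-sided Gaussian tests; see \citet{Wei26} and \citet{Z26} for that problem.

\begin{thebibliography}{99}\small
\bibitem[Benjamini and Yekutieli(2001)]{BY01} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\bibitem[Chen et al.(2023)]{CLTW23} Chen, Y., Liu, P., Tan, K. S. and Wang, R. (2023). Trade-off between validity and efficiency of merging p-values under arbitrary dependence. \emph{Statist. Sinica} 33, 851--872. arXiv:2007.12366.
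\bibitem[Edwards et al.(1963)]{ELS63} Edwards, W., Lindman, H. and Savage, L. J. (1963). Bayesian statistical inference for psychological research. \emph{Psychol. Rev.} 70, 193--242.
\bibitem[Gui et al.(2025)]{GMWW25} Gui, L., Mao, T., Wang, J. and Wang, R. (2025). Validity and power of heavy-tailed combination tests under asymptotic dependence. arXiv:2508.05818.
\bibitem[Harris(1960)]{Ha60} Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 13--20.
\bibitem[Hommel(1983)]{H83} Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.} 25, 423--430.
\bibitem[Kellerer(1984)]{K84} Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67, 399--432.
\bibitem[Lei(2026)]{Lei26} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
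\bibitem[Liu and Xie(2020)]{LX20} Liu, Y. and Xie, J. (2020). Cauchy combination test: a powerful test with analytic p-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} 115, 393--402.
\bibitem[R\"uger(1978)]{R78} R\"uger, B. (1978). Das maximale Signifikanzniveau des Tests ``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren''. \emph{Metrika} 25, 171--178.
\bibitem[Sarkar(1998)]{Sa98} Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.
\bibitem[Simes(1986)]{S86} Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73, 751--754.
\bibitem[Vovk et al.(2022)]{VWW22} Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. \emph{Ann. Statist.} 50, 351--375.
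\bibitem[Vovk and Wang(2020)]{VW20} Vovk, V. and Wang, R. (2020). Combining p-values via averaging. \emph{Biometrika} 107, 791--808.
\bibitem[Wei(2026)]{Wei26} Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\bibitem[Wilson(2019)]{W19} Wilson, D. J. (2019). The harmonic mean p-value for combining dependent tests. \emph{Proc. Natl. Acad. Sci. USA} 116, 1195--1200.
\bibitem[Zhang(2026)]{Z26} Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
\end{thebibliography}

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}\Large Supplementary Material\end{center}

\section{Proofs of theorems and propositions}

Throughout, $\rho=1-\delta$. We use $\bP(x)\sim\phi(x)/x$ as $x\to\infty$. We also use that $\bP(x)e^{x^2/2}$ is decreasing on $[0,\infty)$, and hence at most $1/2$ there.

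\subsection{Proof of Proposition \ref{p1}}

The set $D_\alpha$ is a symmetric lower set, so $L_K$ is symmetric and increasing. Every p-variable dominates a standard uniform variable, so it suffices to consider uniform $P_1,\dots,P_K$. Then $T_i=z(P_i)$ has density $s\phi$ on $[0,\infty)$ and mass at most $1/2$ on $(-\infty,0)$. Since $h\phi=(2\pi)^{-1/2}$ on $[0,\infty)$, the variable
\begin{equation}\label{eq:H}
H=\frac1K\sum_{i=1}^Kh(T_i)\id_{\{T_i<b\}}
\end{equation}
has mean at most $A$. If $P_{(1)}>w\alpha/K$, then $H$ equals the average in \eqref{eq:D}. The union bound and Markov's inequality give $\p(D_\alpha)\le w\alpha+(1-w)\alpha=\alpha$. Finally, $\{L_K\le\alpha\}\subset D_{\alpha'}$ for every $\alpha'\in(\alpha,1)$. \qed

\subsection{Proof of Theorem \ref{t1}}

Put $\tau=\sqrt{\delta/\rho}$. By completing the square, the density of $\mathrm N(m,\delta)$ with respect to $\mathrm N(0,1)$ is
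\begin{equation}\label{eq:r}
r_m(x)=r_m^*\exp\Big(-\frac{(x-m/\rho)^2}{2\tau^2}\Big),\qquad r_m^*=\frac{e^{m^2/(2\rho)}}{\sqrt\delta}.
\end{equation}
The corresponding ratio of tail probabilities is
\[
\bar r_m(c)=\frac{\bP((c-m)/\sqrt\delta)}{\bP(c)}=\frac1{\bP(c)}\int_c^\infty r_m(x)\phi(x)\d x.
\]
Envelopes of such ratios are used by \citet{Lei26} and \citet{Wei26} to bound false discovery rates. We need the following truncated envelope.

\begin{lemma}\label{l1}
For $\eta>0$ there is $C=C(\delta,\eta)$ such that, for all $m\in\mathbb R$ and $0\le c\le b$,
\[
\bar r_m(c)\le\frac{1+\eta}{\tau\sqrt{2\pi}}\int_0^br_m(x)\d x+C\big(1+\bar r_m(b)\big).
\]
\end{lemma}

\begin{proof}
Choose $M>0$ with $1-2\bP(M)\ge1/(1+\eta)$, and put $x_0=m/\rho$.

If $M\tau\le x_0\le b-M\tau$, then $\int_0^br_m\ge r_m^*\tau\sqrt{2\pi}/(1+\eta)$, while $\bar r_m(c)\le r_m^*$.

If $0\le x_0<M\tau$, then $\bar r_m(c)\le r_m^*\le\delta^{-1/2}e^{\delta M^2/2}$. If $x_0<0$, then $\bar r_m(c)\le r_m(0)\le\delta^{-1/2}$.

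It remains to treat $x_0>b-M\tau$. Take $x\le b\le x'\le b+1$. If $x'\le x_0$, then $r_m(x')\ge r_m(x)$. Otherwise $0<x'-x_0\le1+M\tau$. In both cases $r_m(x')\ge e^{-(M+1/\tau)^2/2}r_m(x)$. Since $\bP(b+1)/\bP(b)\le\bP(1)/\bP(0)<1/2$, we get
\[
\sup_{x\le b}r_m(x)\le2e^{(M+1/\tau)^2/2}\,\bar r_m(b).
\]
The claim follows because $\bar r_m(c)$ is a weighted average of $\bar r_m(b)$ and of values of $r_m$ on $[c,b]$.
\end{proof}

Now condition on $Y=(y_1,\dots,y_K)$, so that the p-values are independent. It suffices to prove
\begin{equation}\label{eq:goal}
\p(S_K\le\epsilon,\ D_\alpha^c)\le o(1)\,\p(S_K\le\epsilon)
\end{equation}
uniformly in $(y_1,\dots,y_K)$, because this inequality can be integrated over $Y$, and $D_\alpha\subset\{L_K\le\alpha\}$.

Let $\mathcal M$ be the list of the $sK$ numbers $y_i$ (if $s=1$) or $\pm y_i$ (if $s=2$). For $t\le1/2$, the expected number of p-values in $[0,t]$ is
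\begin{equation}\label{eq:n}
n(t)=\sum_{m\in\mathcal M}\bP\Big(\frac{z(t)-m}{\sqrt\delta}\Big)=\frac ts\sum_{m\in\mathcal M}\bar r_m(z(t)).
\end{equation}
Put
\[
t_k=\frac{k\epsilon}K,\qquad c_k=z(t_k),\qquad\Lambda_k=\frac{n(t_k)}k,\qquad B=\frac{w\alpha}\epsilon,\qquad\nu=n\Big(\frac{w\alpha}K\Big).
\]
The assumptions give $\epsilon\to0$, $B=w\theta R_K(\delta)\to\infty$ and $b\sim c_1\sim\sqrt{2\log K}$. We take $K$ so large that $\epsilon\le1/2$, $2\le B<K$ and $c_1^2\ge\log K$.

\begin{lemma}\label{l2}
If $2\le k\le K$ and $\Lambda_k\le1$, then $\p(S_K\le\epsilon)\ge\frac14\Lambda_k^2k^{-4/\delta}$.
\end{lemma}

\begin{proof}
Put $\gamma=\log k/\log K\in(0,1]$ and $d=(c_1-c_k)/\sqrt\delta$. From $k=\bP(c_k)/\bP(c_1)\ge e^{(c_1^2-c_k^2)/2}$ we get $c_1-c_k\le2(\log k)/c_1$. Hence $d^2/\gamma\le4(\log k)/\delta$. For $a\in\mathbb R$, H\"older's inequality gives
\[
\bP(a-d)=\int_a^\infty e^{dx-d^2/2}\phi(x)\d x\le\bP(a)^{1/(1+\gamma)}e^{d^2/(2\gamma)},
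\]
and so $\bP(a)\ge\bP(a-d)^{1+\gamma}k^{-4/\delta}$. Apply this with $a=(c_1-m)/\sqrt\delta$, and use Jensen's inequality over $m\in\mathcal M$. Since $(sK)^\gamma\le2k$,
\[
n(t_1)\ge(sK)^{-\gamma}(k\Lambda_k)^{1+\gamma}k^{-4/\delta}\ge\tfrac12\Lambda_k^2k^{-4/\delta}.
\]
By independence, $\p(S_K\le\epsilon)\ge\p(P_{(1)}\le t_1)\ge1-e^{-n(t_1)}\ge\frac12\min\{1,n(t_1)\}$.
\end{proof}

Fix $u\in(0,1)$ and $\eta>0$ with $u/(1+\eta)>1/\theta$. The sets $D_\alpha$ and $\{S_K\le\epsilon\}$ are both lower sets. Under a product measure, lower sets are positively correlated \citep{Ha60}. Therefore \eqref{eq:goal} holds whenever $\p(D_\alpha^c)=o(1)$. We distinguish three cases.

\medskip\noindent\emph{Case 1: $\nu\ge\sqrt B$.} Here $\p(D_\alpha^c)\le\p(P_{(1)}>w\alpha/K)\le e^{-\sqrt B}$.

\medskip\noindent\emph{Case 2: $\nu<\sqrt B$, and $\Lambda_k\ge u$ for some $k\in(B,K]$.} For this $k$ we have $0\le c_k\le b$. The variable $H$ in \eqref{eq:H} satisfies
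\[
\E H\ge\frac1{K\sqrt{2\pi}}\sum_{m\in\mathcal M}\int_0^br_m(x)\d x.
\]
Summing Lemma \ref{l1} over $\mathcal M$ and using \eqref{eq:n}, we obtain
\[
u\le\Lambda_k=\frac\epsilon{sK}\sum_{m\in\mathcal M}\bar r_m(c_k)\le\frac{(1+\eta)\epsilon}{s\tau}\,\E H+C\Big(\epsilon+\frac\nu B\Big).
\]
The last term is at most $C(\epsilon+B^{-1/2})\to0$. Since $\tau R_K(\delta)=\sqrt{(\log K)/\pi}$, we have
\[
\E H\ge\Big(\frac u{1+\eta}-o(1)\Big)\frac{s\tau}\epsilon\qquad\text{and}\qquad\frac A{(1-w)\alpha}\sim\frac1\theta\cdot\frac{s\tau}\epsilon.
\]
So $\E H$ exceeds the threshold in \eqref{eq:D} by a fixed factor. Each of the independent summands of $H$ lies in $[0,h(b)/K]$, and $h(b)\le1/(2\bP(b))\le K/(B\epsilon)$. Thus
\[
\frac{\mathrm{Var}(H)}{(\E H)^2}\le\frac1{B\epsilon\,\E H}=O(1/B).
\]
Chebyshev's inequality gives $\p(D_\alpha^c)=O(1/B)$.

\medskip\noindent\emph{Case 3: $\Lambda_k<u$ for all $k\in(B,K]$.} If $P_{(k)}\le t_k$ for some $k\le B$, then $P_{(1)}\le w\alpha/K$, and $D_\alpha$ occurs. For $k>B$, put $\vartheta=ue^{1-u}<1$. The Chernoff bound and Lemma \ref{l2} give
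\[
\p(P_{(k)}\le t_k)\le(\Lambda_ke^{1-\Lambda_k})^k\le e^2\Lambda_k^2\vartheta^{k-2}\le4e^2k^{4/\delta}\vartheta^{k-2}\,\p(S_K\le\epsilon).
\]
Since $\sum_{k>B}k^{4/\delta}\vartheta^k\to0$, we obtain \eqref{eq:goal}.

\medskip
The bounds in all three cases are uniform in $(y_1,\dots,y_K)$. This completes the proof. \qed

\subsection{Proof of Proposition \ref{p2}}

Let $Y_1=\dots=Y_K=m$, where $m>0$ is defined by $r_m^*=2s/\epsilon$. Put $c=m/\rho$ and $t=s\bP(c)$. Then $c\to\infty$ and $c=O(\sqrt{\log(1/\epsilon)})=o(\sqrt{\log K})$. The p-values are iid, with
\[
\p(P_1\le t)\ge\bP(\sqrt\delta\,c)\sim r_m^*\bP(c)=2t/\epsilon.
\]
In particular $t/\epsilon\to0$ and $Kt/\epsilon\to\infty$. With $k=\lceil Kt/\epsilon\rceil$, Chebyshev's inequality gives $\p(P_{(k)}\le t)\to1$, and hence $\p(S_K\le\epsilon)\to1$.

On the other hand, $1/P_1$ is at most a constant times $(1+|X_1|)e^{X_1^2/2}$. By \eqref{eq:r},
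\[
\E[1/P_1]=O\Big(\int(1+|x|)r_m(x)\d x\Big)=O(c/\epsilon).
\]
Markov's inequality applied to $1/M_{-1,K}$ yields
\[
\E[\psi]=O\Big(\frac{\alpha c}{\epsilon\log K}\Big)=O\Big(\frac c{\sqrt{\log K}}\Big)\to0.
\]
This proves the claim. \qed

\subsection{Proof of Theorem \ref{t2}}

We first dominate the test by an average of transformed p-values. We then construct a family of alternatives, indexed by a scale $x$, and show that the transform cannot be large enough at all scales.

\medskip\noindent\emph{Step 1: duality.} We use the duality theorem of \citet{K84}. For a bounded Borel function $\psi$ on $[0,1]^K$, it states that the supremum of $\E[\psi]$ over all laws with uniform margins equals the infimum of $\sum_i\int_0^1f_i$ over integrable functions with $\sum_if_i(p_i)\ge\psi(p)$ for all $p$. If $\psi\ge0$, then $\sum_i\inf f_i\ge0$, so adding constants with sum zero makes all $f_i$ nonnegative.

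Put $\alpha'=(1+1/K)\alpha$. For a VAD test $\psi$ at level $\alpha$, we obtain $g_1,\dots,g_K\ge0$ with
\begin{equation}\label{eq:dual}
\psi(p)\le\frac1K\sum_{i=1}^Kg_i(p_i),\qquad\int_0^1g\le\alpha',\quad\text{where }g=\frac1K\sum_{i=1}^Kg_i.
\end{equation}
In part (i), $\psi=\id_{\{F\le\alpha\}}$ is the indicator of a symmetric lower set. Averaging over permutations lets us take $g_i=g$ for all $i$. Replacing $g(p)$ by $\inf_{p'\le p}g(p')$ then preserves \eqref{eq:dual} and makes $g$ decreasing. This use of duality follows \citet{VWW22}.

Let $\Gamma(m)=\E[g(P)]$, where $P$ is the p-value of a statistic with law $\mathrm N(m,\delta)$. Let $f$ be the density of $\mathrm N(0,\rho)$, and put $a=\Gamma f$. Mixing $\mathrm N(m,\delta)$ over $f$ gives $\mathrm N(0,1)$, and $a$ is even if $s=2$. Hence
\begin{equation}\label{eq:budget}
\int_{\mathbb R}a\le\alpha',\qquad\int_0^\infty a\le\frac{\alpha'}s.
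\end{equation}

\medskip\noindent\emph{Step 2: the alternatives.} Fix $\beta,\lambda,\zeta\in(0,1)$. Fix $\xi\in(0,1/2)$ so small that $\theta'=\theta/(1-2\xi)$ is less than $1$ in part (i) and less than $1/e$ in part (ii). Put
\[
I=\Big[\xi\rho\sqrt{2\log K},\ (1-\xi)\rho\sqrt{2\log K}\Big],\qquad v(x)=\begin{cases}x&\text{if }\delta=0,\\(2\pi\rho\delta)^{-1/2}&\text{if }\delta>0.\end{cases}
\]
In both cases $V=\int_Iv=(1-2\xi)R_K(\delta)$, so that
\begin{equation}\label{eq:V}
\frac{\alpha'}{\epsilon V}\to\theta'.
\end{equation}
We write $\langle\cdot\rangle$ for the average over $x\in I$ with density $v/V$. All asymptotic statements below are uniform in $x\in I$. Note that $\epsilon=K^{-o(1)}$.

For $x\in I$ and $y\in\mathbb R$, define
\[
x[y]=x+\frac{\rho y}x,\qquad q=\frac{sf(x)}{\epsilon v(x)},\qquad J=\bigg\lceil\frac\lambda{\bP((1-\beta)x/\sqrt\rho)}\bigg\rceil.
\]
For fixed $y$ we have $f(x)\sim e^yf(x[y])$. The normal tail estimate gives
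\[
Jq\sim\frac{s\lambda(1-\beta)x}{\rho\,\epsilon v(x)}\exp\Big(-\frac{\beta(2-\beta)x^2}{2\rho}\Big)\to0.
\]
Consequently, uniformly in $m\in\mathbb R$,
\begin{equation}\label{eq:tilt}
Jq\,f(m-\beta x)\sim\frac{s\lambda(1-\beta)}{\epsilon v(x)}\cdot\frac x\rho\,e^{\beta x(m-x)/\rho}f(m).
\end{equation}

Let $m_1,\dots,m_J$ be iid $\mathrm N(\beta x,\rho)$. Independently give each $i\le K$ a label, which equals $j$ with probability $q$ for each $j=1,\dots,J$, and equals $0$ otherwise. With independent standard normal $N_1,\dots,N_K$, set
\[
X_i=\begin{cases}m_j+\sqrt\delta\,N_i&\text{if $i$ has label }j\ge1,\\N_i&\text{if $i$ has label }0.\end{cases}
\]
Denote the resulting probability by $\p_x$. Given the labels, the law of $X$ belongs to $\mathcal G_\delta$. Therefore, for every $x\in I$,
\begin{equation}\label{eq:mix}
\Eff_\epsilon(\psi;\mathcal G_\delta)\le\frac{\E_x[\psi]}{\p_x(S_K\le\epsilon)}.
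\end{equation}
Given $\mathbf m=(m_1,\dots,m_J)$ instead, the p-values are iid. For fixed $y$,
\begin{equation}\label{eq:pois}
J\,\p_x(m_1>x[y])\to\lambda e^{-(1-\beta)y},\qquad J\,\p_x(m_1<-x[y])\to0.
\end{equation}

\medskip\noindent\emph{Step 3: the power of the Simes test.} Put $c=x[\zeta]/\rho$ and $t=s\bP(c)$. By the choice of $I$, we have $t/\epsilon\to0$ and $Kt/\epsilon\to\infty$. Suppose that some $m_j$ exceeds $x[\zeta]$. If $\delta>0$, then
\[
\p_x(P_1\le t\mid\mathbf m)\ge q\,\bP(\sqrt\delta\,c)\sim\frac{s\sqrt\delta\,e^\zeta e^{-\rho c^2/2}}\epsilon\cdot\frac{e^{-\delta c^2/2}}{c\sqrt{2\pi\delta}}\sim\frac{e^\zeta t}\epsilon.
\]
If $\delta=0$, this probability is at least $q$, and again $q\sim e^\zeta t/\epsilon$. Let $k=\lceil Kt/\epsilon\rceil$. By Chebyshev's inequality, $P_{(k)}\le t\le k\epsilon/K$ with conditional probability tending to one. By \eqref{eq:pois},
\begin{equation}\label{eq:simes}
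\p_x(S_K\le\epsilon)\ge\p_x(P_{(k)}\le k\epsilon/K)\ge1-\exp(-\lambda e^{-\zeta})-o(1).
\end{equation}

\medskip\noindent\emph{Step 4: two averages over scales.} Fix $y>0$, and put
\[
G=\Big\{\max_j|m_j|\le x[y]\Big\},\qquad U_j=q\Gamma(m_j)\id_{\{|m_j|\le x[y]\}},\qquad U=\sum_{j=1}^JU_j.
\]
By \eqref{eq:pois} and the construction of $\p_x$,
\begin{equation}\label{eq:cond}
\p_x(G^c)\le\lambda e^{-(1-\beta)y}+o(1),\qquad\E_x[g(P_1)\mid\mathbf m]\le\alpha'+U\quad\text{on }G.
\end{equation}
We claim that
\begin{equation}\label{eq:avg}
\big\langle q\Gamma(x[y])\big\rangle\le\theta'e^y+o(1),\qquad\big\langle\E_xU\big\rangle\le\lambda\theta'\frac{1-\beta}\beta e^{\beta y}+o(1).
\end{equation}
The first average equals
\[
\frac s{\epsilon V}\int_If(x)\Gamma(x[y])\d x=(1+o(1))\frac{se^y}{\epsilon V}\int_Ia(x[y])\d x.
\]
The derivative of $x\mapsto x[y]$ tends to $1$ on $I$, so \eqref{eq:budget} and \eqref{eq:V} give the first bound.

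For the second, \eqref{eq:tilt} and Fubini's theorem give
\[
\langle\E_xU\rangle\le(1+o(1))\frac{s\lambda(1-\beta)}{\epsilon V}\int_{\mathbb R}a(m)\int_{I_m}\frac x\rho\,e^{\beta x(m-x)/\rho}\d x\d m,
\]
where $I_m=\{x\in I:m\le x[y]\}$ is an interval. On $I_m$, the function $x\mapsto x(m-x)/\rho$ is at most $y$, and its derivative is $(m-2x)/\rho\le-(1-o(1))x/\rho$. Hence the inner integral is at most
\[
(1+o(1))\int_{-\infty}^ye^{\beta y'}\d y'=(1+o(1))\frac{e^{\beta y}}\beta.
\]
For $m<0$, the inner integral is also at most $\int_I(x/\rho)e^{-\beta x^2/\rho}\d x=o(1)$. The second bound now follows from \eqref{eq:budget} and \eqref{eq:V}.

\medskip\noindent\emph{Step 5: proof of (ii).} Choose $y=\log(1/\theta')>1$ and $\beta=1/y$. By \eqref{eq:dual}, \eqref{eq:cond} and \eqref{eq:avg},
\[
\langle\E_x[\psi]\rangle\le\lambda e^{-(1-\beta)y}+\lambda\theta'\frac{1-\beta}\beta e^{\beta y}+o(1)=\lambda e\theta'\log(1/\theta')+o(1).
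\]
For each $K$, pick $x$ at which $\E_x[\psi]$ is at most its average. Then \eqref{eq:mix} and \eqref{eq:simes} give
\[
\limsup\Eff_\epsilon(\psi;\mathcal G_\delta)\le\frac{\lambda e\theta'\log(1/\theta')}{1-\exp(-\lambda e^{-\zeta})}.
\]
Letting $\lambda,\zeta,\xi\downarrow0$ proves (ii).

\medskip\noindent\emph{Step 6: proof of (i).} Here $g$ is decreasing, and rejection implies
\[
W=\frac1K\sum_{i=1}^Kg(P_i)\ge1.
\]
Fix $\kappa\in(0,(1-\theta')/4)$, define $y>0$ by $\theta'e^y=1-4\kappa$, and put $C_1=e^{\beta y}/\beta$. By \eqref{eq:avg}, for large $K$ there is $x\in I$ with
\[
q\Gamma(x[y])+\frac{\kappa\,\E_xU}{C_1\lambda}\le1-2\kappa.
\]
Fix this $x$. Since $g$ is decreasing, $\Gamma(m)\le\Gamma(x[y])$ whenever $|m|\le x[y]$. Thus $U_j\le1-2\kappa$ for every $j$, and $\E_xU\le C_1\lambda/\kappa$. If $U\ge1-\kappa$, then
\[
\sum_{j\ne l}U_jU_l\ge U\big(U-(1-2\kappa)\big)\ge\kappa/2.
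\]
The $U_j$ are independent, so the left side has mean at most $(\E_xU)^2$. Therefore
\begin{equation}\label{eq:two}
\p_x(U\ge1-\kappa)\le2C_1^2\lambda^2/\kappa^3.
\end{equation}

We next show that rejection on $G'=G\cap\{U<1-\kappa\}$ has probability $o(1)$. Write $W=W'+W^\circ$, where $W^\circ$ collects the terms with $P_i\le1/K$.

Since $g(p)\le\alpha'/p$, every term of $W'$ lies in $[0,\alpha']$. On $G'$, the conditional mean of $W'$ given $\mathbf m$ is at most $1-\kappa+\alpha'$ by \eqref{eq:cond}, and its conditional variance is at most $\alpha'(1+\alpha')\to0$. Hence
\[
\p_x(W'\ge1-\kappa/2,\ G')\to0.
\]

For $W^\circ$, define $a^\circ$ and $U^\circ$ as $a$ and $U$, with $g^\circ=g\id_{[0,1/K]}$ in place of $g$. Let $M$ have law $\mathrm N(0,\rho)$, let $X_0=M+\sqrt\delta\,N_0$ with $N_0$ an independent standard normal variable, and let $P_0$ be the p-value of $X_0$. Then $P_0$ is uniform, and the law of $M$ given $X_0$ is $\mathrm N(\rho X_0,\rho\delta)$. For large $K$, the event $P_0\le1/K$ implies $\rho|X_0|-x[y]\ge\rho\xi\sqrt{\log K}$. It follows that
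\[
\int_{|m|\le x[y]}a^\circ(m)\d m=\E\big[g^\circ(P_0)\id_{\{|M|\le x[y]\}}\big]\le\alpha'K^{-\rho\xi^2/2}.
\]
By \eqref{eq:tilt} and $\alpha'/\epsilon=O(\log K)$,
\[
\E_xU^\circ=O\Big(\frac{x\,\alpha'}{\epsilon v(x)}K^{-\rho\xi^2/2}\Big)\to0.
\]
So $\E_x[W^\circ\id_G]\le\alpha'+\E_xU^\circ\to0$, and Markov's inequality gives $\p_x(W^\circ\ge\kappa/2,\ G)\to0$. Together, the two estimates show that $\p_x(W\ge1,\ G')\to0$.

Combining this with \eqref{eq:mix}, \eqref{eq:simes}, \eqref{eq:cond} and \eqref{eq:two}, we obtain
\[
\limsup\Eff_\epsilon(\id_{\{F\le\alpha\}};\mathcal G_\delta)\le\frac{\lambda e^{-(1-\beta)y}+2C_1^2\lambda^2/\kappa^3}{1-\exp(-\lambda e^{-\zeta})}.
\]
The constant $C_1$ does not depend on $\lambda$. As $\lambda\downarrow0$, the right side tends to $e^\zeta\big(\theta'/(1-4\kappa)\big)^{1-\beta}$. Letting $\zeta,\beta,\kappa,\xi\downarrow0$ proves (i). \qed

\end{document}
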